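\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem*{conj*}{The single-orbit conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remk}{Remark}

\begin{document}

\title[Transitive groups, bases and the single-orbit conjecture]{Transitive groups, bases and \\ the single-orbit conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a permutation group of degree $n$ and minimal degree $d$. An uncovering-by-bases for $G$ is a collection of bases such that every set of fewer than $d/2$ points is disjoint from one of them. The single-orbit conjecture, formulated by Bailey and studied by Bailey and Cameron, asserts that such a collection can be found inside one orbit of $G$. We show that the conjecture is false, even for transitive $2$-groups and for soluble groups of rank three. Indeed, there are transitive groups with $d$ linear in $n$ that require exponentially many orbits. We also find the correct general statement: in a transitive group, one orbit of bases always suffices to avoid every set of about $\log n/\log(2n/d)$ points, and this is sharp up to an absolute constant factor. By contrast, every primitive group has an uncovering-by-bases of polynomial size. In addition, we determine the sets of integers that arise as the sizes of the minimal bases of a transitive group.
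\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G \leqs {\rm Sym}(\Omega)$ be a nontrivial permutation group of finite degree $n$. A \emph{base} for $G$ is a set of points that is fixed pointwise only by the identity, and the \emph{minimal degree} $d(G)$ is the least number of points moved by a nontrivial element of $G$. Set
\[
r(G) = \left\lfloor \frac{d(G)-1}{2} \right\rfloor.
\]
Following Bailey \cite{B06,B09}, an \emph{uncovering-by-bases} (or UBB) for $G$ is a collection of bases such that every subset of $\Omega$ of size $r(G)$ is disjoint from at least one of them. A UBB always exists, since any set of fewer than $d(G)$ points is the complement of a base.

This notion comes from coding theory. If each element of $G$ is written as a list of images, then $G$ is a code that corrects $r(G)$ errors, and a codeword is determined by its entries on a base. One can therefore decode by running through a UBB until a base free of errors is found. If the bases all lie in one $G$-orbit, then the same stabiliser chain serves for each of them, up to conjugacy.

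Recall that an ordered base is \emph{irredundant} if no point is fixed by the pointwise stabiliser of its predecessors. The following conjecture is formulated in \cite{B09} and it is the subject of \cite{BC}.

\begin{conj*}
Every finite permutation group $G$ has a UBB that is contained in a single orbit of $G$ on its irredundant bases.
\end{conj*}

Every base contains an irredundant one, so the conjecture is unchanged if we allow arbitrary bases, and we will do so. It clearly holds if $G$ is transitive on its irredundant bases, and explicit UBBs for many of these groups are constructed in \cite{B06}. Further cases are established in \cite{B09}, including the action of the symmetric group on $2$-element subsets. In addition, Bailey and Cameron \cite{BC} prove the conjecture for every $k$-transitive group with a base of size $k+1$.

We will work with three invariants. Let $s(G)$ be the largest integer $s$ for which there is a base $B$ such that every $s$-subset of $\Omega$ is disjoint from $B^g$ for some $g \in G$. Let $o(G)$ be the least number of $G$-orbits of bases whose union is a UBB, and let $u(G)$ be the least size of a UBB. Then $o(G) \leqs u(G)$, and the conjecture asserts that $s(G) \geqs r(G)$, or equivalently that $o(G)=1$. Throughout, $\log$ denotes the logarithm to base $2$.

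Some hypothesis on the orbits of $G$ is needed, as one sees by taking a semiregular group of order $2$ and degree $6$. So the real question concerns transitive groups, and our first result answers it in the negative.

\begin{theorem}\label{t:main1}
The single-orbit conjecture is false for transitive groups. There is a counterexample of each of the following kinds:
\begin{itemize}
\item[{\rm (i)}] a transitive $2$-group of degree $64$;
\item[{\rm (ii)}] a transitive $p$-group of degree $p^2$, for every prime $p \geqs 13$;
\item[{\rm (iii)}] a soluble group of rank three and degree $q^2$, for every prime power $q \geqs 125$.
\end{itemize}
\end{theorem}

\begin{remk}
All of these groups are given explicitly in Section \ref{ss:poly}. Each group in (iii) has a unique nontrivial block system, and it acts $2$-transitively on the set of blocks.
\end{remk}

One might hope to repair the conjecture by allowing polynomially many orbits, or by replacing $r(G)$ with a fixed positive power of $r(G)$. The next result rules out both possibilities.

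\begin{theorem}\label{t:main2}
Let $k \geqs 2$ be an integer. For infinitely many $n$, there is a soluble transitive group $G$ of degree $n$ with
\[
d(G) > \frac{n}{64k^4}, \qquad s(G) \leqs \frac{2\log n}{\log k}+1, \qquad o(G) \geqs \frac{2^{d(G)/4}}{n}.
\]
\end{theorem}

On the other hand, transitivity does force a lower bound on $s(G)$.

\begin{theorem}\label{t:main3}
If $G$ is a transitive group of degree $n \geqs 3$ and minimal degree $d$, then
\[
s(G) \geqs \left\lfloor \frac{\log n - 5\log\log n}{\log (2n/d)} \right\rfloor.
\]
\end{theorem}

\begin{remk}
The groups in Theorem \ref{t:main2} satisfy $\log(2n/d) < \log(128k^4) \leqs 11\log k$. So for each $k$, they attain the bound in Theorem \ref{t:main3} to within a factor of $23$ once $n$ is large. In this sense, Theorem \ref{t:main3} is the correct form of the conjecture for transitive groups.
\end{remk}

The size of a UBB governs the running time of the decoding algorithm, and Theorem \ref{t:main2} shows that it may have to be exponential in $n$. This cannot happen for primitive groups.

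\begin{theorem}\label{t:main4}
If $G$ is a primitive group of degree $n \geqs 2$, then $u(G) \leqs n^{23}$.
\end{theorem}

\begin{remk}
Theorem \ref{t:main4} is the only result in this paper that depends on the classification of finite simple groups, which enters through a theorem of Kelsey and Roney-Dougal \cite{KRD}. We have not tried to optimise the exponent. All of our counterexamples are imprimitive, and we do not know whether the single-orbit conjecture holds for primitive groups.
\end{remk}

The groups in Theorems \ref{t:main1} and \ref{t:main2} have an abelian normal subgroup that dictates which blocks a base must meet. The same device settles a second problem. A base is \emph{minimal} if none of its proper subsets is a base, and we write $\mathcal{M}(G)$ for the set of sizes of the minimal bases for $G$. Dalla Volta, Mastrogiacomo and Spiga \cite{DMS} investigate which sets arise in this way. They give sufficient conditions for intransitive and for transitive groups, and they conjecture that $\mathcal{M}(G)$ is an interval when $G$ is primitive. We obtain a complete answer in the transitive case.

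\begin{theorem}\label{t:main5}
Let $X$ be a finite nonempty set of positive integers. Then $X = \mathcal{M}(G)$ for some finite transitive group $G$ if and only if $X = \{1\}$ or $1 \notin X$. In each case, $G$ can be chosen to be metabelian.
\end{theorem}

\section{Imprimitive groups}\label{s:imp}

Here we construct the groups in Theorems \ref{t:main1} and \ref{t:main2}. In every case, the sets that cannot be avoided will be unions of blocks.

\subsection{A counting lemma}\label{ss:count}

The following observation is a version of the covering bound for permutation decoding of linear codes (see \cite{Gordon,MacW}).

\begin{lem}\label{l:count}
Let $G$ be a transitive group preserving a partition of $\Omega$ into $m$ blocks of size $a$, and let $P$ be the group induced on the blocks. Suppose that every base is disjoint from at most $z$ blocks, where $1 \leqs z \leqs m$. Let $1 \leqs t \leqs m$ and let $B_1, \ldots, B_c$ be bases such that every subset of $\Omega$ of size $at$ is disjoint from some $B_i^g$ with $g \in G$. Then
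\[
c\,|P|\binom{z}{t} \geqs \binom{m}{t}.
\]
In particular, $c\,|P| \geqs (m/z)^t$.
\end{lem}

\begin{proof}
Let $Y_i$ be the set of blocks that are disjoint from $B_i$. Applying the hypothesis to a union of $t$ blocks, we see that every set of $t$ blocks is contained in $Y_i^x$ for some $i$ and some $x \in P$. There are at most $c\,|P|$ sets $Y_i^x$, each of size at most $z$, and this gives the first inequality. The second follows because $\binom{z}{t} \leqs (z/m)^t\binom{m}{t}$.
\end{proof}

\subsection{Groups of polynomial maps}\label{ss:poly}

Let $q$ be a prime power and let $z$ be an integer with $1 \leqs z \leqs q-2$. Define $A(q,z)$ to be the set of permutations of $\Omega = \F_q^2$ of the form
\begin{equation}\label{e:maps}
(x,y) \mapsto (ax+b,\; cy+f(x)),
\end{equation}
where $a,c \in \F_q^{\times}$, $b \in \F_q$ and $f$ is a polynomial over $\F_q$ of degree less than $q-z$. An affine substitution does not increase the degree of a polynomial, so $A(q,z)$ is a group. Let $U(q,z)$ be the subgroup defined by $a=c=1$, which has order $q^{q-z+1}$. Both groups contain the translations, so they are transitive, and both preserve the partition of $\Omega$ into the $q$ blocks $L_x = \{x\} \times \F_q$.

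\begin{lem}\label{l:poly}
Let $G = A(q,z)$ or $U(q,z)$.
\begin{itemize}
\item[{\rm (i)}] Every base for $G$ is disjoint from at most $z$ blocks.
\item[{\rm (ii)}] We have $d(G) = (z+1)q$.
\item[{\rm (iii)}] The group $A(q,z)$ is soluble and it has rank three.
\end{itemize}
\end{lem}

\begin{proof}
Let $Y \subseteq \F_q$ have size $z+1$ and set $f(x) = \prod_{w \notin Y}(x-w)$, which has degree $q-z-1$. The map $(x,y) \mapsto (x,y+f(x))$ belongs to $G$, and its support is the union of the blocks $L_x$ with $x \in Y$. A base must meet this support, so (i) holds. We also deduce that $d(G) \leqs (z+1)q$.

Now let $g \ne 1$ be as in \eqref{e:maps}. If $(a,b) \ne (1,0)$, then $g$ stabilises at most one block, so it has at most $q$ fixed points. If $(a,b) = (1,0)$ and $c \ne 1$, then $g$ fixes exactly one point in each block. In the remaining case $f \ne 0$, and $g$ has at most $(q-z-1)q$ fixed points. Since $q-z-1 \geqs 1$, this proves (ii).

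Finally, $U(q,z)$ is a normal subgroup of $A(q,z)$ of prime power order with abelian quotient, so $A(q,z)$ is soluble. The stabiliser of $(0,0)$ is defined by $b = f(0) = 0$. It stabilises $L_0$ and it contains all the maps $(x,y) \mapsto (ax,cy+\lambda x)$ with $\lambda \in \F_q$. So its orbits are $\{(0,0)\}$, $L_0 \setminus \{(0,0)\}$ and $\Omega \setminus L_0$.
\end{proof}

\begin{prop}\label{p:64}
If $G = U(8,4)$, then $r(G) = 19$ and $s(G) \leqs 15$.
\end{prop}

\begin{proof}
Lemma \ref{l:poly} gives $d(G) = 40$, so $r(G) = 19$. Let $B$ be a base and let $Y$ be the set of $x \in \F_8$ with $B \cap L_x = \emptyset$. Then $|Y| \leqs 4$. Since the characteristic is $2$, at most $\binom{4}{2} = 6$ nonzero elements of $\F_8$ are differences of two elements of $Y$. Choose $w \ne 0$ that is not such a difference and put $R = L_0 \cup L_w$.

Suppose $B^g \cap R = \emptyset$ for some $g \in G$. As $g$ acts on the blocks by a translation $x \mapsto x+b$, we get $\{0,w\} \subseteq Y+b$, which contradicts the choice of $w$. So $R$ is a set of size $16$ that meets every base in the orbit of $B$.
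\end{proof}

\begin{prop}\label{p:family}
Suppose that $G = U(q,6)$ with $q \geqs 13$, or $G = A(q,6)$ with $q \geqs 125$. Then $s(G) < 3q \leqs r(G)$.
\end{prop}

\begin{proof}
Here $d(G) = 7q$, so $r(G) \geqs 3q$. If $s(G) \geqs 3q$, then Lemma \ref{l:count} applies with $c=1$, $z=6$ and $t=3$, and it gives
\[
120\,|P| \geqs q(q-1)(q-2).
\]
For $G = U(q,6)$ we have $|P| = q$, so $(q-1)(q-2) \leqs 120$ and $q \leqs 12$. For $G = A(q,6)$ we have $|P| = q(q-1)$, so $q \leqs 122$. Both conclusions contradict the hypothesis.
\end{proof}

Theorem \ref{t:main1} follows from Propositions \ref{p:64} and \ref{p:family}, together with Lemma \ref{l:poly}(iii).

\subsection{Blocks of size two}\label{ss:two}

For Theorem \ref{t:main2} we need blocks of bounded size, so we replace the space of polynomials by a binary code. The code must have high rate and linear minimum weight, and it must be invariant under a regular group. We obtain it by adapting the random construction of Bazzi and Mitter \cite{BM} for dihedral groups; see also \cite{BW} for other metacyclic groups.

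Let $\eta(\delta) = -\delta\log\delta-(1-\delta)\log(1-\delta)$ be the binary entropy function, which is increasing on $[0,1/2]$ and satisfies $\eta(\delta) \leqs 2\sqrt{\delta}$. The next lemma is well known (see \cite{BM}, for example) and we include the short proof.

\begin{lem}\label{l:entropy}
Let $D \leqs \F_2^m$ be a subspace that is invariant under a transitive group of coordinate permutations, and let $0 < \delta \leqs 1/2$. Then $D$ contains at most $2^{\eta(\delta)\dim D}$ vectors of weight at most $\delta m$.
\end{lem}

\begin{proof}
Let $S$ be the set of these vectors and choose $v \in S$ uniformly at random. By transitivity, every coordinate of $v$ is nonzero with the same probability, and this is at most $\delta$. So each coordinate has entropy at most $\eta(\delta)$. There is a set of $\dim D$ coordinates that determines $v$, and thus subadditivity of entropy gives $\log |S| \leqs \eta(\delta)\dim D$.
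\end{proof}

\begin{prop}\label{p:code}
Let $k \geqs 2$ and set $\delta = 1/(64k^4)$. For infinitely many $m$, there is a metacyclic group $P$ of order $m$ and a subspace $C$ of the space of functions $P \to \F_2$ such that
\begin{itemize}
\item[{\rm (i)}] if $v \in C$ and $h \in P$, then the function $g \mapsto v(hg)$ is in $C$;
\item[{\rm (ii)}] $k$ divides $m$ and $C$ has codimension at most $m/k$; and
\item[{\rm (iii)}] every nonzero vector in $C$ has weight greater than $\delta m$.
\end{itemize}
\end{prop}

\begin{proof}
For an odd prime $p$, let $\ell$ be the multiplicative order of $2$ modulo $p$. We claim that there are infinitely many primes with
\begin{equation}\label{e:prime}
p \equiv 1 \pmod{k}, \qquad \ell \geqs 4k\log p.
\end{equation}
To see this, let $N$ be large and put $L = 4k\log N$. Every prime with $\ell < L$ divides $\prod_{1 \leqs i<L}(2^i-1)$, so there are at most $L^2$ of them. By the prime number theorem for arithmetic progressions, this is negligible compared with the number of primes $p \leqs N$ with $p \equiv 1 \pmod{k}$. The claim follows.

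Fix a prime satisfying \eqref{e:prime} and let $Q$ be the subgroup of order $k$ in $\F_p^{\times}$. Let $P$ be the group of permutations $u \mapsto \lambda u+a$ of $\F_p$ with $\lambda \in Q$ and $a \in \F_p$, acting on the right. Then $m = |P| = kp$, and we label the elements of $P$ by the pairs $(\lambda,a)$. Each function $v:P \to \F_2$ defines a linear operator $T_v$ on the space of functions $\varphi: \F_p \to \F_2$, namely
\[
(T_v\varphi)(u) = \sum_{g \in P}v(g)\varphi(u^g) = \sum_{\lambda,a}v(\lambda,a)\varphi(\lambda u+a).
\]
Choose $\varphi$ uniformly at random and set $C = \{v \,:\, T_v\varphi = 0\}$. This subspace is defined by $p$ linear equations, so (ii) holds. If $v'(g) = v(hg)$, then $(T_{v'}\varphi)(u) = (T_v\varphi)(u^{h^{-1}})$, which gives (i). It remains to show that (iii) holds with positive probability.

A given $v$ lies in $C$ with probability $2^{-{\rm rank}\,T_v}$, and we may extend scalars to compute this rank. Let $\zeta$ be a primitive $p$-th root of unity in the algebraic closure of $\F_2$. The functions $\varphi_j(u) = \zeta^{ju}$ with $j \in \F_p$ are linearly independent and
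\[
T_v\varphi_j = \sum_{\lambda \in Q}\widehat{v}_{\lambda}(j)\,\varphi_{j\lambda}, \quad \mbox{where } \; \widehat{v}_{\lambda}(j) = \sum_{a \in \F_p}v(\lambda,a)\zeta^{ja}.
\]
Let $Z(v)$ be the set of $j \in \F_p^{\times}$ such that $\widehat{v}_{\lambda}(j) \ne 0$ for some $\lambda$. If $j \in Z(v)$, then $T_v\varphi_j$ is a nonzero vector in the span of $\{\varphi_i \,:\, i \in jQ\}$. Taking one such $j$ from each coset of $Q$ that meets $Z(v)$, we obtain
\begin{equation}\label{e:rank}
{\rm rank}\,T_v \geqs |Z(v)|/k.
\end{equation}

Suppose $v \ne 0$ has weight at most $\delta m$. If $Z(v)$ is empty, then each function $a \mapsto v(\lambda,a)$ is constant, so $v$ has weight at least $p > \delta m$. Therefore $Z(v)$ is nonempty. It is also closed under multiplication by $2$, since $\widehat{v}_{\lambda}(2j) = \widehat{v}_{\lambda}(j)^2$. So $Z(v)$ is a union of $i \geqs 1$ cosets of $\langle 2 \rangle \leqs \F_p^{\times}$, and for each $i$ there are at most $p^i$ such unions.

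Fix one of them, say $Z$, so that $|Z| = i\ell$. The space $\{v \,:\, Z(v) \subseteq Z\}$ is the direct sum of $k$ copies of a binary cyclic code of length $p$ and dimension $i\ell+1$. It is invariant under the transitive group $C_p \wr C_k$ and its dimension is at most $2ki\ell$. Since $\eta(\delta) \leqs 1/(4k^2)$, Lemma \ref{l:entropy} shows that it contains at most $2^{i\ell/(2k)}$ vectors of weight at most $\delta m$. By \eqref{e:prime} and \eqref{e:rank}, the expected number of nonzero vectors in $C$ of weight at most $\delta m$ is therefore at most
\[
\sum_{i \geqs 1}p^i\,2^{i\ell/(2k)}\,2^{-i\ell/k} \leqs \sum_{i \geqs 1}p^{-i} < 1.
\]
So (iii) holds for some choice of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main2}]
Take $P$ and $C$ as in Proposition \ref{p:code}, with $m$ large, and set $\Omega = P \times \F_2$ and $n = 2m$. By part (i) of the proposition, the permutations
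\begin{equation}\label{e:group}
(g,i) \mapsto (hg,\; i+v(g)), \qquad h \in P,\; v \in C,
\end{equation}
form a group $G$. It is an extension of $C$ by $P$, so it is soluble. It permutes the $m$ blocks $\{g\} \times \F_2$ as a regular group, and it is transitive on $\Omega$ because $C \ne 0$.

If $h \ne 1$, then the permutation in \eqref{e:group} has no fixed points. If $h=1$, then the number of points it moves is twice the weight of $v$. Hence $d(G) > \delta n = n/(64k^4)$. Moreover, if a set of points meets fewer than $\dim C$ blocks, then some nonzero $v \in C$ vanishes on all of these blocks, and the set is not a base. So Lemma \ref{l:count} applies with $a=2$, $z = m/k$ and $|P| = m$.

First take $t = \lfloor \log m/\log k \rfloor+1$. Then $k^t>m$, so the hypothesis of the lemma cannot hold with $c=1$. This gives
\[
s(G) \leqs 2t-1 \leqs \frac{2\log n}{\log k}+1.
\]
Next take $t = \lfloor r(G)/2 \rfloor$, which is at least $d(G)/4-1$. The hypothesis of the lemma now holds with $c = o(G)$, and thus $o(G) \geqs k^t/m \geqs 2^{d(G)/4}/n$.
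\end{proof}

\begin{rem}
The same construction gives transitive groups with $s(G)$ bounded and $d(G)$ large. Let $P$ be cyclic of order $m = 2^f-1$ and let $C$ be the narrow-sense binary BCH code of designed distance $2j+1$, where $j = \lfloor \sqrt{m-1}/f \rfloor$. This code has codimension at most $fj$ (see \cite[Chapter 9]{MS}), so Lemma \ref{l:count} with $t=2$ yields $s(G) \leqs 3$. On the other hand, $d(G) \geqs 4j+2 > \sqrt{n}/\log n$ when $f$ is large.
\end{rem}

\section{A lower bound for transitive groups}\label{s:lower}

To prove Theorem \ref{t:main3}, we look for a set of fewer than $d$ points that contains an image of every small subset of $\Omega$. For regular actions, such universal sets are studied by Alon, Bukh and Sudakov \cite{ABS}. As in that setting, a random set will do.

\begin{lem}\label{l:disjoint}
Let $G$ be transitive of degree $n$ and let $R$ be a set of $t \geqs 1$ points. Then there are at least $n/t^2$ pairwise disjoint sets of the form $R^g$ with $g \in G$.
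\end{lem}

\begin{proof}
Take a maximal family of pairwise disjoint sets of this form, say with $\ell$ members and union $U$. By maximality, $|R^g \cap U| \geqs 1$ for all $g \in G$. By transitivity, the average of $|R^g \cap U|$ over $G$ is $t|U|/n = \ell t^2/n$. Hence $\ell \geqs n/t^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main3}]
Let $t$ be the integer on the right hand side of the bound. We may assume that $t \geqs 1$. Put $\rho = d/(2n)$ and note that $t \leqs \log n$ and $\rho^t n \geqs (\log n)^5$.

Form a random set $Y \subseteq \Omega$ by including each point independently with probability $\rho$. The expected size of $Y$ is $d/2$, so $|Y| \geqs d$ with probability at most $1/2$. If $R$ is a set of size $t$, then Lemma \ref{l:disjoint} shows that the probability that $Y$ contains no set $R^g$ is at most
\[
(1-\rho^t)^{n/t^2} \leqs \exp(-\rho^t n/t^2) \leqs \exp(-(\log n)^3).
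\]
There are at most $n^{\log n}$ choices for $R$, and $n^{\log n}\exp(-(\log n)^3) < 1/2$ since $n \geqs 3$.

So there is a set $Y$ with $|Y|<d$ that contains an image of every $t$-subset of $\Omega$. Then $B = \Omega \setminus Y$ is a base. If $R^g \subseteq Y$, then $R$ is disjoint from $B^{g^{-1}}$, and we conclude that $s(G) \geqs t$.
\end{proof}

\section{Primitive groups}\label{s:prim}

This section is devoted to Theorem \ref{t:main4}. We write $d = d(G)$ and $r = r(G)$, so $r<d/2$.

\subsection{Random bases}\label{ss:random}

We will build a UBB from independent random bases, in the spirit of information set decoding for linear codes \cite{Prange}.

\begin{lem}\label{l:sample}
Let $\theta>0$ and let $B$ be a random subset of $\Omega$. Suppose that for every $r$-subset $R$, the probability that $B$ is a base disjoint from $R$ is at least $\theta$. Then $u(G) \leqs \lceil n/\theta \rceil$.
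\end{lem}

\begin{proof}
Take $\lceil n/\theta \rceil$ independent copies of $B$ and discard those that are not bases. The probability that a given $r$-subset meets all of the remaining sets is at most $(1-\theta)^{n/\theta} \leqs e^{-n}$. There are at most $2^n$ such subsets, so we obtain a UBB with positive probability.
\end{proof}

Let $I(G)$ be the largest size of an irredundant base for $G$.

\begin{prop}\label{p:irred}
For every nontrivial permutation group $G$ of degree $n$, we have $u(G) \leqs 2^{I(G)}n$.
\end{prop}

\begin{proof}
Start with the empty sequence. As long as its pointwise stabiliser is nontrivial, pick an element $g \ne 1$ in this stabiliser and append a uniformly random point from the support of $g$. This produces an irredundant base in at most $I(G)$ steps. Let $R$ be an $r$-subset. Whatever the earlier choices, each new point lies outside $R$ with probability at least $1-r/d > 1/2$. So Lemma \ref{l:sample} applies with $\theta = 2^{-I(G)}$.
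\end{proof}

A primitive group $G$ is \emph{large base} if
\begin{equation}\label{e:large}
(A_m)^{\ell} \leqs G \leqs S_m \wr S_{\ell}
\end{equation}
for some $m \geqs 5$ and $\ell \geqs 1$, where $S_m$ acts on the set $\Delta$ of $j$-subsets of $\{1, \ldots, m\}$ with $1 \leqs j \leqs m/2$, and the wreath product has its product action on $\Omega = \Delta^{\ell}$. The following theorem is due to Kelsey and Roney-Dougal \cite{KRD}.

\begin{thm}\label{t:krd}
If $G$ is a primitive group of degree $n$ that is not large base, then $I(G) \leqs 5\log n$.
\end{thm}

For these groups, Proposition \ref{p:irred} gives $u(G) \leqs n^6$.

\subsection{Large base groups}\label{ss:large}

For the remaining groups we choose points independently. We then bound the probability that they do not form a base by summing over possible stabilising elements, as in the work of Liebeck and Shalev \cite{LS}.

\begin{prop}\label{p:large}
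If $G$ is a large base group of degree $n$, then $u(G) \leqs n^{23}$.
\end{prop}

\begin{proof}
We use the notation of \eqref{e:large} and set $N = |\Delta|$. Then $n = N^{\ell}$ and $N \geqs \max\{m,2^j\}$. A $3$-cycle in $A_m$ moves only those $j$-subsets that meet its support, so $d/n \leqs 3j/m$. Put $t = \lceil 20(n/d)\ln n \rceil$ and observe that
\begin{equation}\label{e:t}
t \geqs 20 \cdot \frac{m}{3j} \cdot \ell j\ln 2 \geqs 4m\ell.
\end{equation}

Let $B$ consist of $t$ points of $\Omega$, chosen independently and uniformly at random, and let $R$ be an $r$-subset. Since $r/n<1/2$, the probability that $B \cap R = \emptyset$ is
\[
(1-r/n)^t \geqs \exp(-2rt/n) \geqs \exp(-dt/n) \geqs e^{-1}n^{-20}.
\]
We now condition on this event, so the $t$ points are independent and uniform in $\Omega \setminus R$. We claim that $B$ is a base with probability at least $1/2$. There are two ways in which this can fail.

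\vspace{2mm}

\noindent \emph{Case 1. A nontrivial element of $G \cap (S_m)^{\ell}$ fixes $B$ pointwise.}

\vspace{2mm}

Let $W$ be the set of nontrivial elements of $G \cap (S_m)^{\ell}$ in which every component moves at most four points of $\{1, \ldots, m\}$. Then $|W| \leqs m^{4\ell} \leqs n^4$. The pointwise stabiliser of $B$ in $(S_m)^{\ell}$ has the form $Y_1 \times \cdots \times Y_{\ell}$, where each $Y_i$ is a Young subgroup of $S_m$. If $|Y_i|>2$ for some $i$, then $Y_i$ contains a $3$-cycle or a double transposition, which gives an element of $W$ since $(A_m)^{\ell} \leqs G$. Otherwise, each $Y_i$ is trivial or generated by a transposition, and every nontrivial element of $G \cap (Y_1 \times \cdots \times Y_{\ell})$ is in $W$. Either way, some element of $W$ fixes $B$ pointwise.

A nontrivial element of $G$ fixes a random point of $\Omega \setminus R$ with probability at most $(n-d)/(n-r) \leqs 1-d/(2n)$. So Case 1 occurs with probability at most
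\[
|W|\exp(-dt/(2n)) \leqs n^{-6} \leqs 1/4.
\]

\noindent \emph{Case 2. An element of $G \setminus (S_m)^{\ell}$ fixes $B$ pointwise.}

\vspace{2mm}

Here there are coordinates $i \ne i'$ and an element $\sigma \in S_m$ such that $\omega_{i'} = \omega_i^{\sigma}$ for all $\omega \in B$. For given $i$, $i'$ and $\sigma$, this equation has $n/N$ solutions $\omega \in \Omega$. As $|\Omega \setminus R|>n/2$, a random point of $\Omega \setminus R$ satisfies it with probability at most $2/N \leqs m^{-1/2}$. By \eqref{e:t}, Case 2 occurs with probability at most
\[
\ell^2\, m!\, m^{-2m\ell} \leqs \ell^2 m^{-m\ell} \leqs 1/4.
\]

This proves the claim. We may now apply Lemma \ref{l:sample} with $\theta = n^{-20}/6$, and we get $u(G) \leqs 6n^{21} \leqs n^{23}$.
\end{proof}

Propositions \ref{p:irred} and \ref{p:large}, together with Theorem \ref{t:krd}, establish Theorem \ref{t:main4}.

\section{Minimal bases}\label{s:minimal}

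In Section \ref{s:imp}, an abelian normal subgroup was used to force every base to meet many blocks. Here we use one to prescribe exactly which sets of blocks support a base.

\begin{proof}[Proof of Theorem \ref{t:main5}]
A transitive group with a base of size one is regular, and every nontrivial regular group has $\mathcal{M}(G) = \{1\}$. So the condition is necessary, and we may assume that $1 \notin X$.

Let $P = \prod_{x \in X}C_x$, where $C_x$ is cyclic of order $x$, and call a coset of one of the direct factors a \emph{line}. The set of sizes of the lines is $X$. Each line has at least two elements and distinct lines have at most one element in common, so no line is properly contained in another.

Let $\mathcal{I}$ be the family of subsets of $P$ that contain no line, and let $E$ be the vector space over $\F_2$ with basis $\{e_I \,:\, I \in \mathcal{I}\}$. The group $P$ permutes this basis by translation, and we form the metabelian group $G = E \rtimes P$. For $g \in P$, set
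\[
E_g = \langle e_I \,:\, I \in \mathcal{I},\; g \in I \rangle.
\]
Consider the action of $G$ on the set $\Omega$ of right cosets of $E_1$. There is a surjective map $\pi:\Omega \to P$ given by $\pi(E_1vg) = g$ for $v \in E$ and $g \in P$. Since $E$ is abelian, the stabiliser of $\omega \in \Omega$ is $E_{\pi(\omega)}$. So the pointwise stabiliser of a nonempty set $B \subseteq \Omega$ is
\[
\bigcap_{g \in \pi(B)}E_g = \langle e_I \,:\, I \in \mathcal{I},\; \pi(B) \subseteq I \rangle,
\]
which is trivial if and only if $\pi(B)$ contains a line. In particular, the action is faithful.

Since no line is properly contained in another, it follows that the minimal bases are precisely the sets that $\pi$ maps bijectively onto a line. Therefore $\mathcal{M}(G) = X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} N. Alon, B. Bukh and B. Sudakov, \emph{Discrete Kakeya-type problems and small bases}, Israel J. Math. \textbf{174} (2009), 285--301.

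\bibitem{B06} R.F. Bailey, \emph{Uncoverings-by-bases for base-transitive permutation groups}, Des. Codes Cryptogr. \textbf{41} (2006), 153--176.

\bibitem{B09} R.F. Bailey, \emph{Error-correcting codes from permutation groups}, Discrete Math. \textbf{309} (2009), 4253--4265.

\bibitem{BC} R.F. Bailey and P.J. Cameron, \emph{On the single-orbit conjecture for uncoverings-by-bases}, J. Group Theory \textbf{11} (2008), 845--850.

\bibitem{BM} L.M.J. Bazzi and S.K. Mitter, \emph{Some randomized code constructions from group actions}, IEEE Trans. Inform. Theory \textbf{52} (2006), 3210--3219.

\bibitem{BW} M. Borello and W. Willems, \emph{Group codes over fields are asymptotically good}, Finite Fields Appl. \textbf{68} (2020), 101738.

\bibitem{DMS} F. Dalla Volta, F. Mastrogiacomo and P. Spiga, \emph{On the cardinality of irredundant and minimal bases of finite permutation groups}, J. Algebraic Combin. (2024), arXiv:2311.04489.

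\bibitem{Gordon} D.M. Gordon, \emph{Minimal permutation sets for decoding the binary Golay codes}, IEEE Trans. Inform. Theory \textbf{28} (1982), 541--543.

\bibitem{KRD} V. Kelsey and C.M. Roney-Dougal, \emph{On relational complexity and base size of finite primitive groups}, Pacific J. Math. \textbf{318} (2022), 89--108.

\bibitem{LS} M.W. Liebeck and A. Shalev, \emph{Simple groups, permutation groups, and probability}, J. Amer. Math. Soc. \textbf{12} (1999), 497--520.

\bibitem{MacW} F.J. MacWilliams, \emph{Permutation decoding of systematic codes}, Bell System Tech. J. \textbf{43} (1964), 485--505.

\bibitem{MS} F.J. MacWilliams and N.J.A. Sloane, \emph{The theory of error-correcting codes}, North-Holland, Amsterdam, 1977.

\bibitem{Prange} E. Prange, \emph{The use of information sets in decoding cyclic codes}, IRE Trans. Inform. Theory \textbf{8} (1962), 5--9.

\end{thebibliography}

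\end{document}
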